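\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\CP}{{\mathbb{CP}}{}^{2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Exotic 4-manifolds with zero signature]
{A short construction of exotic \\ 4-manifolds with zero signature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof that, for all $k\geq 2$, the manifolds
$(2k-1)(S^2\times S^2)$ and $(2k-1)(\CP\#\CPb)$ carry infinitely many
irreducible smooth structures that are symplectic and infinitely many that
are not. The basic example is made from one symplectic sum and two Luttinger
surgeries. We show that it is simply connected by sliding curves in a surface
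bundle, without finding a presentation of its fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

Our $4$-manifolds are smooth and oriented. We write $e(M)$ and $\sigma(M)$ for
the Euler characteristic and signature of $M$, and $nM$ for its $n$-fold
connected sum. A tubular neighborhood of a surface $\Sigma\subset M$ is
written $\nu\Sigma$. We call $M$ \emph{irreducible} if, whenever it splits
smoothly as a connected sum of two manifolds, one of them is homeomorphic to
$S^4$. The following term is taken from \cite{AP}.

\begin{defn}
A closed $4$-manifold has the $\infty^2$-\emph{property} if its homeomorphism
type contains two infinite families of pairwise nondiffeomorphic irreducible
$4$-manifolds, such that the members of the first are symplectic and the
members of the second admit no symplectic form.
\end{defn}

We give a new proof of the theorem below. Our nonsymplectic examples are
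nonsymplectic for both orientations.

\begin{thm}\label{thm: main}
If $k\geq 2$, then $(2k-1)(S^2\times S^2)$ and $(2k-1)(\CP\#\CPb)$ have the
$\infty^2$-property.
\end{thm}

Akhmedov and Park stated this theorem in \cite{AP}. Their argument imports a
fundamental group calculation from \cite{AP: S2xS2}, but according to Baykur
\cite{B: fake} the manifolds built there are aspherical. Baykur and Hamada
\cite{BH} obtained exotic structures with as few as $11$ summands in the spin
case and $9$ in the nonspin case. Baykur \cite{B} then proved the full
theorem. See also \cite{APY} for $k\geq3$, and \cite{pencils}, which announces
exotic symplectic examples for $k=1$. We use no result from these papers.

The closest work is \cite{B}, and we owe our overall plan to it. Baykur sums
the square $F\times F$ of a genus $2$ surface along its diagonal with $T^4$
along a smoothed pair of tori, a configuration that also underlies Schoen's
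surfaces \cite{schoen}. He performs eight Luttinger surgeries, adds a ninth to
change parity, and finishes with knot surgery. The hard part is simple
connectivity. For this he prescribes the gluing on based lifts of four loops,
derives relations among based loops in coordinates, and kills first the
meridian of the diagonal and then the other generators.

Our new step is to cut $F\times F$ and reglue it by a symmetry of order $6$,
so that a \emph{separating} circle of the diagonal comes from a
\emph{nonseparating} circle of $F$. A vanishing disk in the other summand then
forces the complement of this circle in $F$ to have abelian image in the
fundamental group, and the rest follows quickly. Only two surgeries are
needed. Their signs and the gluing of normal bundles do not matter, and no
based word for a meridian or a surgery curve is required. Irreducibility
follows from a parity argument, with no appeal to minimality theorems.
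Sections~\ref{sec: model}--\ref{sec: nonspin} construct the examples for
$k=2$, and Section~\ref{sec: all k} completes the proof of
Theorem~\ref{thm: main} by standard methods.

\section{Model symplectic $4$-manifold}\label{sec: model}

Let $F$ be the closed genus $2$ Riemann surface $w^2=v^6-1$. The sixth roots
of unity divide the circle $|v|=1$ into six arcs. Their preimages are simple
closed curves, which we name in counterclockwise order
\[
a_1,\ b_1,\ a_2,\ b_2,\ a_3,\ b_3 .
\]
Cyclically consecutive curves meet transversely once, and the other pairs are
disjoint. Any four consecutive curves give a basis of $H_1(F;\Z)$. The curves
$a_i$ cut $F$ into two pairs of pants $P^+$ and $P^-$, each containing one of
the two points over $v=0$. The curves $b_i$ also cut $F$ into two pairs of
pants.

The automorphism $\rho(v,w)=(e^{2\pi i/3}v,-w)$ satisfies
\[
\rho(a_i)=a_{i+1},\qquad \rho(b_i)=b_{i+1},\qquad \rho(P^\pm)=P^\mp,
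\]
with indices modulo $3$. It multiplies $dv/w$ and $v\,dv/w$ by primitive sixth
roots of unity, so $\rho_*-1=\rho_*^2$ on first homology. In particular,
\begin{equation}\label{eq: rho}
\rho_*-1 \ \text{ is an automorphism of } H_1(F;\Z).
\end{equation}

Cut $F$ along $a_1$ and $a_2$ to get the four-holed sphere
$S=P^+\cup_{a_3}P^-$. We use the same name for a point of $S$ and its image in
$F$. \emph{Within each of $P^+$ and $P^-$}, glue the boundary circle $a_1$ to
the boundary circle $a_2$ by $\rho$. Since $\rho$ exchanges $P^+$ and $P^-$,
these gluings reverse boundary orientations. Thus $P^\pm$ becomes a one-holed
torus $B^\pm$, and $S$ becomes an oriented genus $2$ surface
$B=B^+\cup_{a_3}B^-$. Observe that $a_3$ separates $B$ but does not separate
$F$. Define
\[
Y=(S\times F)\,/\,(u,p)\sim(\rho(u),\rho(p)),
\]
where $u$ runs over the copy of $a_1$ in $P^\pm$ and $\rho(u)$ is taken in the
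same $P^\pm$. This is an $F$-bundle over $B$ with a section
$\Delta=\{(u,u)\}$, which we identify with $B$. Fix a $\rho$-invariant area
form on $F$. The product symplectic form is preserved by $\rho\times\rho$, so
it descends to $Y$, and $\Delta$ is symplectic.

We need to keep track of one framing. Suppose that a circle $c$ splits a
closed oriented surface $\Sigma$ in a $4$-manifold into two halves. A nowhere
zero section along $c$ of the normal bundle of $\Sigma$ has a relative Euler
number on each half, and the two numbers add up to $[\Sigma]^2$. Twisting the
section once raises one number by $1$ and lowers the other by $1$. Hence, up
to homotopy, at most one section makes them equal. We call the corresponding
push-off of $c$ \emph{balanced}.

Identify a neighborhood of $a_3$ in $F$ with $a_3\times[-1,1]$, and put
\[
\ell_\pm=\{(u,(u,\pm1))\mid u\in a_3\}\subset a_3\times(F\setminus a_3)
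\subset Y\setminus\Delta .
\]

\begin{lem}\label{lem: Y}
We have $e(Y)=4$, $\sigma(Y)=0$ and $[\Delta]^2=-2$. Both $\ell_+$ and
$\ell_-$ are balanced push-offs of $a_3\subset\Delta$.
\end{lem}

\begin{proof}
Cutting and regluing $F\times F$ along closed hypersurfaces changes neither
$e$ nor $\sigma$. As for the usual diagonal, the normal bundle of $\Delta$ is
$TB$. The loops $\ell_\pm$ correspond to the two vector fields normal to $a_3$
in $B$. By the Poincar\'e--Hopf theorem, each field has relative Euler number
$e(B^\pm)=-1$ on both halves.
\end{proof}

The second summand is a nilmanifold. It takes the place of the twice surgered
$T^4$ in \cite{B}.

\begin{lem}\label{lem: W}
There is a closed spin symplectic $4$-manifold $W$ with $e(W)=\sigma(W)=0$
that contains a symplectic genus $2$ surface $\Theta$ with $[\Theta]^2=2$. A
circle $c$ splits $\Theta$ into one-holed tori $\Theta^\pm$, and these contain
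nonseparating simple closed curves $\theta^\pm$, such that the following hold.
\begin{itemize}
\item[(i)] Any two based loops freely homotopic to $\theta^+$ and $\theta^-$,
respectively, generate $\pi_1(W)$.
\item[(ii)] The balanced push-off of $c$ is nullhomotopic in
$W\setminus\Theta$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Phi(x,y,z)=(x,\,y+x,\,z+y)$ on $T^3=\R^3/\Z^3$, and let
\[
W=T^3\times[-1,1]\,/\,(p,1)\sim(\Phi(p),-1),\qquad
\omega=dx\wedge dy+(dz+f(t)\,dy)\wedge dt,
\]
where $f=0$ for $t\leq 1/2$ and $f=1$ near $t=1$. Then $\omega$ is a
well-defined symplectic form. Since $\Phi$ is unipotent, $W$ is
parallelizable, so it is spin with $e=\sigma=0$. For the same reason
$\pi_1(W)=\Z^3\rtimes_\Phi\Z$ is nilpotent. Its abelianization is $\Z^2$, with
basis the $x$-circle and the $t$-circle.

The tori $\{z=t=0\}$ and $\{x=y=0\}$ are symplectic. Their normal bundles have
the nowhere zero sections $\partial_z$ and $\partial_y$, respectively. They
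meet only at the origin, near which $\omega$ is standard in the coordinates
$\zeta=x+iy$, $\eta=z+it$. Smooth their union in the usual way, replacing
$\zeta\eta=0$ by $\zeta\eta=\epsilon$ near the origin and cutting off the
small constant $\epsilon>0$ farther out. The result is a symplectic genus $2$
surface $\Theta$ of square $2$. It meets the disk
\[
D=\{\eta=\bar\zeta,\ |\zeta|^2\leq\epsilon\}
\]
exactly in $c=\partial D$. Let $\Theta^+$ and $\Theta^-$ be the halves coming
from the first and second torus. Take an $x$-circle for $\theta^+$ and a
$t$-circle for $\theta^-$. Elements that generate the abelianization of a
nilpotent group generate the group, which proves (i).

Along $c$, trivialize the normal bundle of $\Theta$ by $d(\zeta\eta)$. The
radial field of $D$ becomes constant, whereas $\partial_z$ and $\partial_y$
become $\zeta$ and $i\eta$, each of winding number $\pm1$. The latter two
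sections extend without zeros over $\Theta^+$ and $\Theta^-$, respectively. So
both relative Euler numbers of the radial field are $\pm1$. Their sum is $2$,
so they are equal. Thus pushing $c$ into $D$ gives the balanced push-off, and
(ii) follows.
\end{proof}

Let $U\subset F$ be a thin closed annulus around $a_1$, disjoint from
$a_2\cup b_2\cup a_3$, and let $S_0$ be the closure of $S\setminus U$. Choose
disjoint parallels $\gamma_1,\gamma_2,\gamma_3$ of $a_1$, with $\gamma_1$ in
the interior of $U\cap P^+$ and $\gamma_2,\gamma_3$ in the interior of
$U\cap P^-$. The tori
\begin{equation}\label{eq: tori}
T_1=\gamma_1\times a_3,\qquad T_2=\gamma_2\times a_2,\qquad
T_3=\gamma_3\times b_2
\end{equation}
are Lagrangian in $Y$, and their Lagrangian framings are the product framings.
They are disjoint from each other, from $\Delta$, and from $S_0\times F$.

Choose an orientation-preserving diffeomorphism $\Delta\to\Theta$ that takes
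$B^\pm$ to $\Theta^\pm$, $\gamma_1$ to $\theta^+$ and $\gamma_2$ to
$\theta^-$. Cover it by any orientation-reversing isomorphism of normal
bundles, and form
\[
Z=(Y\setminus\nu\Delta)\cup(W\setminus\nu\Theta).
\]
Rescale the form on $W$ so that $\Delta$ and $\Theta$ have equal areas. By
Gompf's theorem \cite[Theorem~1.4]{gompf}, $Z$ has a symplectic form that
agrees with the given ones away from the gluing region. In particular the
$T_i$ remain Lagrangian. We have $e(Z)=4+0+4=8$ and $\sigma(Z)=0$.

\section{Exotic $3(S^2\times S^2)$}\label{sec: spin}

Let $T$ be a Lagrangian torus with meridian $\mu$, and let
$\lambda\subset\partial\nu T$ be the Lagrangian push-off of an essential
simple closed curve on $T$. \emph{Luttinger surgery} along that curve reglues
$\nu T$ so that $\mu+\lambda$ becomes the meridian. The result is symplectic,
the form is unchanged outside $\nu T$, and the new core torus is Lagrangian
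\cite{ADK}. The surgery preserves $e$ and $\sigma$. We orient all surgery
curves arbitrarily.

Let $X$ be obtained from $Z$ by Luttinger surgeries on $T_1$ along $\gamma_1$
and on $T_2$ along $\gamma_2$. Put
\[
E=X\setminus\nu T_3,\qquad G=\pi_1(E),\qquad
Y^*=Y\setminus(T_1\cup T_2\cup T_3).
\]
By shrinking collars, we regard $Y^*\setminus\Delta$ and $W\setminus\Theta$ as
subsets of $E$. A loop \emph{dies} if it is trivial in $G$. A path-connected
subset is \emph{abelian} if its fundamental group has abelian image in $G$.
Neither notion depends on base points.

To \emph{slide} a set $V\subset F$ along a path $\delta$ in $S$ is to move it
through the sets $\{\delta(t)\}\times V$. The slide misses $\Delta$ if
$\delta$ misses $V$. If the path leaves $S$ through $a_1$ and reenters through
$a_2$, then $V$ continues as $\rho(V)$.

Fix $u_0$ in the interior of $P^+$, outside $U\cup b_1\cup b_2$, and let
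$F_0=\{u_0\}\times F$. Each $b_i$ meets $P^+$ in one nonseparating arc. We can
therefore choose the following paths, which lie in the interior of $P^+$ apart
from their endpoints:
\begin{itemize}
\item $\delta_0$ from $u_0$ to $a_3$, missing $b_1$;
\item $\delta_1$ from $u_0$ to a point $u_1\in a_1$, missing $b_1$;
\item $\delta_2$ from $\rho(u_1)\in a_2$ to $u_0$, missing $b_2\cup U$.
\end{itemize}
Then $\delta=\delta_1\delta_2$ is a loop in $B^+$. Sliding $F\setminus a_3$
along $\delta_0$ or along $\delta$ meets none of the tori \eqref{eq: tori}.

\begin{lem}\label{lem: meridian}
For $u\in a_3$, the set $\{u\}\times(F\setminus a_3)$ is abelian. The meridian
of $\Delta$ dies.
\end{lem}

\begin{proof}
Since $F\setminus a_3$ is a twice-punctured torus,
\[
\pi_1\big(a_3\times(F\setminus a_3)\big)=\langle h\rangle\times
\langle f_1,f_2,g_+,g_-\mid [f_1,f_2]=g_+g_-^{-1}\rangle ,
\]
where $h$ runs around the first factor, and $g_\pm$ run around the two ends in
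the direction of $a_3$. The loop $\ell_\pm$ is conjugate to $hg_\pm$. The
gluing in $Z$ matches balanced push-offs, so both loops die by
Lemmas~\ref{lem: Y} and~\ref{lem: W}(ii). In $G$ we thus have
$g_+=g_-=h^{-1}$, and so $[f_1,f_2]=1$. As $h$ commutes with $f_1$ and $f_2$,
the first claim follows.

Sliding along $\delta_0$ now shows that the figure eights $a_1\cup b_1$ and
$b_1\cup a_2$ in $F_0$ are abelian. Sliding the second one along $\delta$
shows that $b_2\cup a_3\subset F_0$ is abelian too. All these slides miss
$\Delta$. The disjoint figure eights $a_1\cup b_1$ and $b_2\cup a_3$ have
one-holed tori as neighborhoods in $F_0$. The boundaries of these
neighborhoods are commutators, so they die. The rest of $F_0$ is an annulus
that meets $\Delta$ transversely once. Hence the meridian of $\Delta$ dies.
\end{proof}

\begin{lem}\label{lem: pi_1}
The manifold $E$ is simply connected.
\end{lem}

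\begin{proof}
By Lemma~\ref{lem: meridian}, attaching $\nu\Delta$ to $E$ along the gluing
hypersurface does not change $G$. The enlarged space contains $Y^*$, so slides
may now cross $\Delta$. Use the base point $(u_0,u_0)$. Let $H$, $K$, $K_1$
and $K_3$ be the images in $G$ of the fundamental groups of $\Delta$, $F_0$,
$F_0\setminus a_1$ and $F_0\setminus a_3$.

For $i=1,2$, let $\alpha_i$ be a loop in $S_0$, based at $u_0$ and freely
homotopic in $S$ to $\gamma_i$. Let $\hat\alpha_i=(\alpha_i,\alpha_i)$ be its
lift to $\Delta$. The image of $\pi_1(W\setminus\Theta)$ in $G$ contains $H$.
It is a quotient of $\pi_1(W)$, since the meridian dies. By
Lemma~\ref{lem: W}(i), it is generated by $\hat\alpha_1$ and $\hat\alpha_2$,
and so it equals $H$.

\smallskip
\emph{Step 1: $K$ is abelian and commutes with $H$.}
Sliding along $\delta_0$ shows that $K_3$ is abelian. When $F\setminus a_3$
slides along $\delta$, it always contains the point where its fiber meets
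$\Delta$, and it returns as $F\setminus a_1$. Hence $K_1$ is conjugate to
$K_3$ by an element of $H$. Since $F\setminus(a_1\cup a_3)$ is connected, van
Kampen's theorem shows that the abelian groups $K_1$ and $K_3$ generate $K$.
So $K_1\cap K_3$ is central in $K$. It contains a parallel of $a_1$ in $P^+$.
Therefore every based loop in $F_0$ freely homotopic to $a_1^{\pm1}$ is
central in $K$.

In $\pi_1(S_0\times F)$ we have $\hat\alpha_i=(\alpha_i,1)(1,\alpha_i)$. The
first factor commutes with $K$ because $S_0\times F$ is a product, and we have
just seen that the second does. Hence $H$ commutes with $K$. It follows that
$K_1=K_3=K$, so $K$ is abelian.

\smallskip
\emph{Step 2: $K$ is trivial.}
By Step 1, inclusion induces a surjection $j:H_1(F;\Z)\to K$. Let $I^\pm$ be
an arc crossing the collar $U\cap P^\pm$ from $\partial S_0$ to $a_1$. In $B$,
both ends of $I^\pm$ lie in $S_0$. The sets
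\[
V^+=F\setminus a_3,\qquad V^-=F\setminus(a_2\cup b_2)
\]
are connected and contain $U$, and $I^\pm\times V^\pm\subset Y^*$. So a loop
$\beta$ in $V^\pm$, joined to $\Delta$ by a path in $V^\pm$, slides along
$I^\pm$ with its base point on $\Delta$. It arrives as $\rho(\beta)$. Thus
$j[\beta]$ and $j(\rho_*[\beta])$ are conjugate by an element of $H$, and
hence equal. This applies to $a_1,b_1,a_2\subset V^+$ and to $b_3\subset V^-$,
which form a basis of $H_1(F;\Z)$. Therefore $j\circ(\rho_*-1)$ is trivial,
and $K=1$ by \eqref{eq: rho}.

\smallskip
\emph{Step 3: $G$ is trivial.}
The annuli $I^+\times b_2$, $I^-\times b_1$ and $I^-\times a_3$ meet $T_1$,
$T_2$ and $T_3$, respectively, in one transverse point, and each misses the
other two tori. Their boundary circles lie in fibers over $S_0$, so they die
by Step 2. Hence the meridians of all three tori die, and $\pi_1(Y^*)\to G$
factors through $\pi_1(Y)$. The latter group is generated by the fiber and the
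section, so its image is $H$. By van Kampen's theorem, this image and that of
$\pi_1(W\setminus\Theta)$ generate $G$. Thus $G=H$.

Since the meridians die, the two surgeries kill the push-offs of $\gamma_1$
and $\gamma_2$. These are freely homotopic in $Y$ to $(\alpha_1,1)$ and
$(\alpha_2,1)$. As $K=1$, both generators $\hat\alpha_i$ of $H$ die.
\end{proof}

To determine parity we use a familiar description of spin structures. Compare
a spin structure on a $3$-torus with the translation-invariant one. The
difference is a homomorphism $s:H_1(T^3;\Z)\to\Z/2$, and
\begin{equation}\label{eq: extend}
\text{the structure extends over $T^2\times D^2$ with meridian $m$}
\iff s(m)=1 .
\end{equation}
Suppose that $T^3=\partial\nu T$ lies in a spin $4$-manifold. Changing the
ambient spin structure by a class $\xi$ in $H^1(\,\cdot\,;\Z/2)$ then adds
$\xi(\lambda)$ to $s(\mu+\lambda)$.

\begin{lem}\label{lem: spin}
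The manifold $X$ has a spin structure that is induced, near $T_3$, by the
product of a spin structure on $S$ and a $\rho$-invariant one on $F$.
\end{lem}

\begin{proof}
The map $\rho$ acts affinely on the set of spin structures of $F$, and it has
a fixed point by \eqref{eq: rho}. The corresponding product structure is
invariant under $\rho\times\rho$, so it gives a spin structure on $Y$. Choose
any spin structure on $W$. Because $\Delta$ is a section, we can change the
structure on $Y$ by a class pulled back from $B$ so that the two agree under
$\nu\Delta\cong\nu\Theta$. They then glue to a spin structure on $Z$.

The curves $\theta^\pm$ form a basis of $H_1(W;\Z)$. Changing our choice on
$W$ therefore changes the structure on $Y$ by a class from $B$ with any
prescribed values on $\gamma_1$ and $\gamma_2$. By \eqref{eq: extend}, some
choice extends over both surgeries. None of these changes affects the factor
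$F$.
\end{proof}

Thus $X$ is simply connected, spin and symplectic, with $e=8$ and $\sigma=0$.
Freedman's classification \cite{freedman} shows that it is homeomorphic to
$3(S^2\times S^2)$.

\section{Exotic $3(\CP\#\CPb)$}\label{sec: nonspin}

Let $X'$ be obtained from $X$ by Luttinger surgery on
$T_3=\gamma_3\times b_2$ along $b_2$, and let $T_3'$ be the new core torus.
Its exterior is $E$, so $X'$ is simply connected.

\begin{lem}\label{lem: nonspin}
The manifold $X'$ is not spin.
\end{lem}

\begin{proof}
By Lemma~\ref{lem: pi_1}, the only spin structure on $E$ is the one from
Lemma~\ref{lem: spin}. It extends over $\nu T_3$, so $s(\mu)=1$. A compact
spin surface has an even number of nonbounding boundary circles. The circles
$b_1,b_2,b_3$ bound a pair of pants and are permuted cyclically by $\rho$, so
all three are bounding in the invariant spin structure on $F$. For the product
push-off $\lambda$ of $b_2$, this says that $s(\lambda)=1$. Hence
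$s(\mu+\lambda)=0$, and the structure does not extend over $X'$.
\end{proof}

By \cite{freedman}, $X'$ is homeomorphic to $3(\CP\#\CPb)$.

\section{Exotic $(2k-1)(S^2\times S^2)$ and $(2k-1)(\CP\#\CPb)$}
\label{sec: all k}

Call $(M,T)$ a \emph{good pair} if $M$ is a closed symplectic $4$-manifold,
$T\subset M$ is a symplectic torus of square zero, and $M\setminus T$ is
simply connected and spin. Then $M$ is simply connected, but it need not be
spin.

A Lagrangian torus that is nonzero in real homology becomes symplectic after a
small perturbation of the form \cite[Lemma~1.6]{gompf}. This applies to $T_3$
and $T_3'$: their meridians bound in $E$, so each has intersection number one
with some class. Thus $(X,T_3)$ and $(X',T_3')$ are good pairs.

We enlarge them by the method of \cite{ABBKP}, using surgeries on a product of
surfaces of the kind found in \cite{FPS, BK}.

\begin{lem}\label{lem: enlarge}
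If $(M,T)$ is a good pair, then there is a good pair $(M',T)$ with
$e(M')=e(M)+4$ and $\sigma(M')=\sigma(M)$, such that $M'$ is spin exactly when
$M$ is.
\end{lem}

\begin{proof}
Take two genus $2$ surfaces $\Sigma$ and $\Sigma'$, each split along a circle
into two one-holed tori, which we call handles. Let $p_i,q_i$ be the standard
curves in the $i$-th handle of $\Sigma$, and $c_i,d_i$ those of $\Sigma'$. A
prime on a curve denotes a nearby parallel. Consider seven disjoint Lagrangian
tori in $\Sigma\times\Sigma'$:
\[
\begin{array}{c|c|c}
\text{torus}&\text{surgery curve}&\text{dual torus}\\ \hline
q_1\times c_1' & q_1 & p_1'\times d_1\\
p_1\times c_2 & c_2 & q_1\times d_2'\\
p_1'\times d_2 & d_2 & q_1\times c_2'\\
p_2\times d_1 & d_1 & q_2\times c_1\\
p_2\times c_2 & p_2 & q_2'\times d_2\\
q_2\times c_2' & q_2 & p_2'\times d_2\\
T_0=p_1\times c_1 & \text{none} & q_1'\times d_1
\end{array}
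\]
Each dual meets the torus in its row once and misses the other six. Let $N$ be
the result of the six Luttinger surgeries. Since $T_0$ still has a dual, we
may perturb the form to make it symplectic. Let $T^*=T\times\{\mathrm{pt}\}$
be a symplectic parallel of $T$ in $\nu T=T\times D^2$. Let $M'$ be the
symplectic sum of $M$ and $N$ along $T^*$ and $T_0$, with the product framings
matched. It has the stated $e$ and $\sigma$.

We show that $\pi_1(M'\setminus T)=1$. A product of two handles contains at
most two of the seven tori. In either handle, the complement of their factors
is connected, apart from a possible thin annulus between parallels. Choose the
constant coordinate of each push-off, and of each circle factor of a dual, off
these factors and outside that annulus. It can then be moved to the boundary
of the handle without the loop meeting any of the seven tori. So each letter
$p_i,q_i,c_i,d_i$ names a single free homotopy class in their complement. The
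punctured duals show that a meridian is trivial as soon as one factor of the
corresponding dual is trivial.

The push-offs from $T^*$ can be moved into the simply connected
$M\setminus\nu T$, so $p_1$ and $c_1$ are trivial in $\pi_1(M'\setminus T)$.
Now read down the table. In each row one factor of the dual is already
trivial, hence so is the meridian, and hence so is the surgery curve. Thus all
seven meridians and all eight standard curves are trivial, and
$\pi_1(N\setminus\nu T_0)$ has trivial image. This image contains the meridian
of $T^*$, so $\pi_1(M'\setminus T)$ is a quotient of $\pi_1(M\setminus T)=1$.

The six surgery curves, together with $p_1$ and $c_1$, form a basis of
$H_1(\Sigma\times\Sigma';\Z)$. By \eqref{eq: extend}, some spin structure on
$\Sigma\times\Sigma'$ extends over all six surgeries and agrees on
$\nu T_0\cong\nu T^*$ with that of $M\setminus T$. Hence $M'\setminus T$ is
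spin. Its unique spin structure agrees near $T$ with that of $M\setminus T$,
so one extends over $T$ exactly when the other does.
\end{proof}

Infinite families come from knot surgery, as in \cite{FS, AHP, B}. Let $M$ be
closed and simply connected with $b_2^+>1$. View its Seiberg--Witten invariant
$SW_M$ as an element of the group ring of $H_2(M;\Z)$. The finitely many
classes with nonzero coefficient are called basic. We use four standard facts.

\begin{itemize}
\item[(a)] If $\omega$ is a symplectic form on $M$ inducing its orientation,
then the canonical class $\kappa_0$ has coefficient $\pm1$, and
$\omega(\kappa)<\omega(\kappa_0)$ for every other basic class $\kappa$
\cite{taubes1, taubes2}.

\item[(b)] Every basic class is orthogonal to every embedded torus of square
zero. This is a case of the adjunction inequality \cite[\S2.4]{GS}.

\item[(c)] If $SW_M\neq0$ and $M$ is not irreducible, then two basic classes
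differ by a nonzero multiple of a class of square $-1$. Indeed, one summand is
negative definite by the vanishing theorem for connected sums. Its form is
nonzero by \cite{freedman} and diagonal by \cite{donaldson}, and the blow-up
formula applies to it \cite{KMT}, \cite[\S2.4]{GS}.

\item[(d)] Let $T\subset M$ be a torus of square zero with simply connected
complement, and let $J$ be a knot with symmetrized Alexander polynomial $A_J$.
Form $M_J$ by replacing $\nu T$ with $S^1\times(S^3\setminus\nu J)$, gluing
the longitude of $J$ to the meridian of $T$. Then $M_J$ is homeomorphic to
$M$, and under an identification of the intersection forms,
\[
SW_{M_J}=SW_M\cdot A_J(\tau^2),
\]
where $\tau$ is $[T]$ viewed in the group ring. If $M$ and $T$ are symplectic
and $J$ is fibered, then $M_J$ is symplectic. See \cite{FS} and
\cite[Lecture~3]{FS: six}.
\end{itemize}

\begin{lem}\label{lem: families}
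If $(M,T)$ is a good pair with $b_2^+(M)>1$ and $b_2^-(M)>1$, then $M$ has the
$\infty^2$-property.
\end{lem}

\begin{proof}
The class $[T]$ is primitive, as its meridian bounds in the complement. By a
\emph{line} we mean a coset of $\Z[T]$ in $H_2(M;\Z)$. On each line, $SW_M$ is
a Laurent polynomial in $\tau$, and knot surgery multiplies it by
$A_J(\tau^2)$. By (a), at least one of these polynomials is nonzero. So
$SW_{M_J}\neq0$ for every $J$.

By (b) and (d), all basic classes of $M_J$ are orthogonal to $[T]$. A class
orthogonal to $[T]$ is represented in the spin manifold $M\setminus T$, so its
square is even. By (c), every $M_J$ is irreducible.

If $J$ is the $(2,2n+1)$ torus knot, then $M_J$ is symplectic. It has two
basic classes that differ by $m[T]$ with $m\geq4n$. The largest divisibility
of a difference of distinct basic classes is therefore unbounded as $n$ grows.

If $J$ is a twist knot with $A_J(\tau)=n\tau-(2n-1)+n\tau^{-1}$, where
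$n\geq2$, then the outermost basic classes of $M_J$ on each line have
coefficients divisible by $n$. In particular the coefficients are unbounded as
$n$ grows. By (a), a canonical class would be outermost on its line and would
have coefficient $\pm1$. So no symplectic form induces the given orientation
of $M_J$. With the opposite orientation, $M_J$ is a knot surgery on
$\overline{M}$ using the mirror of $J$. By (d), its invariant either vanishes
or has the same divisibility property, so (a) again excludes a symplectic
form.

Each family thus contains infinitely many oriented diffeomorphism types, and
hence infinitely many unoriented ones.
\end{proof}

Given $k\geq2$, apply Lemma~\ref{lem: enlarge} $k-2$ times to $(X,T_3)$ and to
$(X',T_3')$. We obtain two good pairs with $e=4k$ and $\sigma=0$, one spin and
one nonspin. Both have $b_2^\pm=2k-1\geq3$. By \cite{freedman}, they are
homeomorphic to $(2k-1)(S^2\times S^2)$ and $(2k-1)(\CP\#\CPb)$, respectively.
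Theorem~\ref{thm: main} now follows from Lemma~\ref{lem: families}. \qed

\begin{rmk}
Lemma~\ref{lem: meridian} shows the advantage of $Y$ over $F\times F$. In the
product, a circle that splits the diagonal also splits the fiber. The same
argument then shows only that each half of the fiber has a quotient of the
Heisenberg group as its image. In $Y$, the loops $g_+$ and $g_-$ are the two
ends of one connected surface, and their equality kills the commutator.
\end{rmk}

\begin{rmk}
Nontrivial surface bundles over a genus $2$ surface with a section of square
$-2$ are not new. Baykur, Korkmaz and Monden \cite{BKM} construct sections of
extremal square from relations of lantern type, and their work suggested
varying the bundle in the model of \cite{B}.
\end{rmk}

\end{document}
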